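\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Prime}{Prime}
\DeclareMathOperator{\pt}{pt}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Ideals}{\mathbb I}
\newcommand*{\Open}{\mathbb O}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Mult}{\mathcal M}

\begin{document}
\title[Dense fibres and quasi-orbit spaces]{Dense fibres of open
  locale maps\\and quasi-orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

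\begin{abstract}
  Let \(X\) be a space whose closed subspaces are Baire, and let \(L\)
  be a locale with a first countable space of points.  Kwa\'sniewski
  and Meyer proved that an open surjection of locales from \(X\)
  to \(L\) is open and surjective on points.  We give a short, direct
  proof.  One application of the Baire property shows that the fibre
  over a point is dense in the preimage of the closure of that point.
  This yields openness and surjectivity together.  We also deduce
  their criteria for quasi-orbit spaces and quasi-orbit maps of
  generalised \(\Cst\)-inclusions.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

When a group acts on a \(\Cst\)-algebra \(A\), one usually studies the
primitive ideals of the crossed product \(B\) by sorting them
according to quasi-orbits in the primitive ideal space \(\check A\)
(see \cite{Green}).  Kwa\'sniewski and Meyer \cite{KM} extended this
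method to \(^*\)-homomorphisms \(A\to\Mult(B)\).  They found conditions
on the ideal lattices that decide whether the quasi-orbit space is an
open quotient of \(\check A\) that exhausts the prime restricted
ideals, and whether the quasi-orbit map is an open surjection.  Both
criteria are instances of the main theorem of \cite[Section~3]{KM},
which is Theorem~\ref{the:main} below.  It passes from an open
surjective locale map \(g\colon\Open(X)\to L\) to an open surjection
\(\pi\colon X\to\pt(L)\) of spaces.  The purpose of this note is to
simplify its proof, keeping all its hypotheses and conclusions.

The original proof has four stages.  First, density and the Baire
property are transferred to the coarser topology \(g^*(L)\) on \(X\).
Secondly, this gives a preimage for the least element of \(L\) if that
element is prime.  Thirdly, surjectivity is reduced to this case by
building an open surjection onto an auxiliary locale \(L_{\ge p}\) for
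each point \(p\).  Finally, openness is reduced to surjectivity by
building an open surjection onto another locale \(L_{\le g_!(V)}\) for
each open set \(V\).  In both reductions, the points of the new locale
have to be identified, and the adjunction and Frobenius reciprocity
have to be checked again.

We need no second topology, no auxiliary locales and no preparatory
lemmas.  We fix a point \(p\) and consider the closed set
\(Z=X\setminus g^*(p)\).  Frobenius reciprocity says that the preimage
of each neighbourhood of \(p\) meets \(Z\) in a dense subset.  By the
Baire property, the fibre \(\pi^{-1}(p)\) is dense in \(Z\).  The
saving comes from using that the fibre is \emph{dense}, and not merely
non-empty.  An open set then meets the fibre exactly when it
meets \(Z\), and the adjunction tells us when that happens.

The use of Baire category to find generic points is classical.  It is
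behind Dixmier's theorem that prime ideals in separable
\(\Cst\)-algebras are primitive \cite{Dixmier:paper}, and it is also the
idea in \cite{KM}; see \cite{Green, Hofmann} for related results.  The
step from dense preimages of neighbourhoods to a dense fibre occurs,
for quasi-Polish spaces, in Chen's proof of
\cite[Proposition~2.2]{Chen:groupoids} on fibrewise lower powerspaces.
Chen relates these powerspaces to maps that satisfy Frobenius
reciprocity in \cite[Section~2.6]{Chen:realization}.  For crossed
products by amenable groups, Baibulov
\cite[Proposition~2]{Baibulov} characterises relative openness of the
quasi-orbit map by the same density property of its fibres.  Our
contribution is to obtain this property straight from the two axioms
for an open locale map, in the full generality of \cite{KM}, and to
read off the whole theorem from it.

Section~\ref{sec:open} contains the proof, which uses only the
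definitions.  In Section~\ref{sec:quasi-orbit}, we derive the two
criteria for \(\Cst\)-algebras.  No result of \cite{KM} is used in
either section.

\section{Open locale maps and their fibres}
\label{sec:open}

We begin by fixing notation (see \cite{Johnstone}).  A \emph{locale} is
a complete lattice \(L\) in which finite meets distribute over
arbitrary joins, such as the lattice \(\Open(X)\) of open subsets of a
space \(X\).  An element \(p\neq1\) of \(L\) is \emph{prime} if
\(I\nleq p\) and \(J\nleq p\) imply \(I\wedge J\nleq p\).  The prime
elements form a space \(\pt(L)\), whose open subsets are
\[
  U_I=\{p\in\pt(L): I\nleq p\},\qquad I\in L.
\]
If \(I\mapsto U_I\) is injective, then \(L\) is called \emph{spatial}.

A \emph{locale map} \(g\colon\Open(X)\to L\) is given by a map
\(g^*\colon L\to\Open(X)\) that preserves all joins and finite meets,
including the empty ones.  For \(x\in X\), there is then a largest
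element \(\pi(x)\) among the \(I\in L\) with \(x\notin g^*(I)\), and it
is prime.  The resulting map \(\pi\colon X\to\pt(L)\) is the
\emph{adjunct} of \(g\).  It is characterised by
\begin{equation}
  \label{eq:adjunct}
  g^*(I)=\pi^{-1}(U_I)\qquad\text{for all }I\in L.
\end{equation}
In particular, it is continuous.

\begin{definition}[\cite{Joyal-Tierney}]
  The locale map \(g\) is \emph{open} if there is a map
  \(g_!\colon\Open(X)\to L\) such that, for all \(V\in\Open(X)\) and
  \(I\in L\),
  \begin{gather}
    \label{eq:adjoint}
    g_!(V)\le I\iff V\subseteq g^*(I),\\
    \label{eq:Frobenius}
    g_!\bigl(V\cap g^*(I)\bigr)=g_!(V)\wedge I.
  \end{gather}
  It is \emph{surjective} if \(g^*\) is injective.
\end{definition}

Condition~\eqref{eq:adjoint} says that \(g_!\) is left adjoint
to \(g^*\), and \eqref{eq:Frobenius} is \emph{Frobenius reciprocity}.
A space is \emph{Baire} if countable intersections of dense open
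subsets are dense.  We assume no separation axioms.

\begin{theorem}[Kwa\'sniewski--Meyer]
  \label{the:main}
  Let \(g\colon\Open(X)\to L\) be a locale map with adjunct
  \(\pi\colon X\to\pt(L)\).  If \(L\) is spatial and \(\pi\) is open and
  surjective, then so is \(g\).  In the other direction, let \(g\) be
  open and surjective, and suppose that
  \begin{enumerate}
  \item \label{hyp:countable}%
    \(\pt(L)\) is first countable;
  \item \label{hyp:Baire}%
    every closed subspace of \(X\) is Baire.
  \end{enumerate}
  Then \(L\) is spatial and \(\pi\) is an open surjection, with
  \(\pi(V)=U_{g_!(V)}\) for all \(V\in\Open(X)\).  For an open and
  surjective \(g\), condition~\ref{hyp:countable} is automatic if \(X\)
  is second countable.
\end{theorem}

\begin{proof}
  We start with the substantial direction.  Fix \(p\in\pt(L)\) and a
  basis \((U_{I_n})_{n\in\N}\) of open neighbourhoods of \(p\).  Let
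  \(Z=X\setminus g^*(p)\).  By \eqref{eq:adjunct}, \(x\in Z\) means
  \(p\le\pi(x)\).  And \(x\in\bigcap_n g^*(I_n)\) means that \(\pi(x)\)
  lies in every \(U_I\) that contains \(p\), that is, \(\pi(x)\le p\).
  So
  \begin{equation}
    \label{eq:fibre}
    \pi^{-1}(p)=\bigcap_{n\in\N}\bigl(Z\cap g^*(I_n)\bigr).
  \end{equation}
  Negating both sides of \eqref{eq:adjoint} for \(I=p\) gives
  \begin{equation}
    \label{eq:meets}
    V\cap Z\neq\emptyset\iff g_!(V)\nleq p
    \qquad\text{for all }V\in\Open(X).
  \end{equation}
  If an open set \(V\) meets \(Z\), then so does \(V\cap g^*(I_n)\),
  because
  \[
    g_!\bigl(V\cap g^*(I_n)\bigr)=g_!(V)\wedge I_n\nleq p
  \]
  by \eqref{eq:Frobenius} and primeness of \(p\).  Thus each
  \(Z\cap g^*(I_n)\) is dense and open in \(Z\).  The closed set \(Z\)
  is Baire, so \(\pi^{-1}(p)\) is dense in \(Z\) by \eqref{eq:fibre}.
  Hence, for \(V\in\Open(X)\),
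  \[
    p\in\pi(V)\iff V\cap Z\neq\emptyset\iff p\in U_{g_!(V)}.
  \]
  As \(p\) was arbitrary, \(\pi(V)=U_{g_!(V)}\) and \(\pi\) is open.
  Since \(g^*\) is injective and \(p\neq1\), the set \(Z\) is non-empty.
  So \(p\in\pi(X)\), and \(\pi\) is surjective.  And \(L\) is spatial
  because the injective map \(g^*\) factors through \(I\mapsto U_I\) by
  \eqref{eq:adjunct}.

  Next, let \(g\) be open and surjective and let \(\mathcal B\) be a
  countable basis for \(X\).  Let \(p\in U_I\).  Then
  \(I\wedge p\neq I\), so \(g^*(I)\nsubseteq g^*(p)\) by injectivity.
  Choose \(V\in\mathcal B\) with \(V\subseteq g^*(I)\) and
  \(V\nsubseteq g^*(p)\).  By \eqref{eq:adjoint},
  \(p\in U_{g_!(V)}\subseteq U_I\).  So the sets \(U_{g_!(V)}\) for
  \(V\in\mathcal B\) are a countable basis for \(\pt(L)\), which
  gives \ref{hyp:countable}.

  Finally, let \(L\) be spatial and \(\pi\) an open surjection.
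  Identify \(L\) with \(\Open(\pt(L))\).  Then \(g^*=\pi^{-1}\) is
  injective, and \(g_!(V)=\pi(V)\) satisfies \eqref{eq:adjoint} and
  \eqref{eq:Frobenius}, as these hold for images and preimages under
  any map of sets.
\end{proof}

\begin{remark}
  The proof of \(\pi(V)=U_{g_!(V)}\) does not use that \(g\) is
  surjective.  First countability enters only through
  \eqref{eq:fibre}.  Since \(Z=\pi^{-1}\bigl(\overline{\{p\}}\bigr)\),
  it is enough that each point of \(\pt(L)\) be a \(G_\delta\)-subset of
  its closure.  If each point is open in its closure, then a single
  \(I_n\) suffices and \ref{hyp:Baire} is not needed either.  This is
  the axiom \(T_D\), under which the localic and topological notions of
  openness are known to agree (see \cite{Banaschewski-Pultr}).
\end{remark}

A standard non-sober space shows that neither hypothesis may simply be
omitted.

\begin{example}
  Give an infinite set \(X\) the cofinite topology and let \(g\) be the
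  identity map on \(L=\Open(X)\).  Then \(\emptyset\in L\) is prime, but
  it is not of the form \(\pi(x)=X\setminus\{x\}\).  So \(\pi\) is not
  surjective.  If \(X\) is countable, then it is second countable and
  \ref{hyp:countable} holds.  If \(X\) is uncountable, then
  \ref{hyp:Baire} holds: proper closed subsets are finite, and
  countable intersections of cofinite sets are infinite, hence dense.
\end{example}

\section{Quasi-orbit spaces and quasi-orbit maps}
\label{sec:quasi-orbit}

For a \(\Cst\)-algebra \(D\), let \(\Ideals(D)\) be its lattice of closed
two-sided ideals, \(\Prime(D)=\pt(\Ideals(D))\) its prime ideal space,
and \(\check D\subseteq\Prime(D)\) its primitive ideal space.  We need
two textbook facts.  First, every ideal is an intersection of primitive
ideals, and \(J\mapsto\{\mathfrak p\in X: J\nsubseteq\mathfrak p\}\) is
a lattice isomorphism \(\Ideals(D)\cong\Open(X)\) for \(X=\check D\),
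hence also for \(X=\Prime(D)\) (see \cite[Theorem~4.1.3]{Pedersen}).
Secondly, closed subsets of \(\check D\) are primitive ideal spaces of
quotients of \(D\), and primitive ideal spaces are Baire (see
\cite[3.2.1 and 3.4.13]{Dixmier:book}).  In all statements about joins
and intersections below, the empty family is allowed.

\begin{proposition}
  \label{pro:ideals}
  Let \(L\subseteq\Ideals(D)\) be closed under joins and finite
  intersections.  For \(\mathfrak p\in\Prime(D)\), let
  \(\pi(\mathfrak p)\) be the largest member of \(L\) inside
  \(\mathfrak p\).  This defines a continuous map
  \(\pi\colon\Prime(D)\to\pt(L)\).  If \(\pi\) or \(\pi|_{\check D}\) is
  open and surjective, then \(L\) is closed under all intersections and
  \[
    F(I\cap J)=I\cap F(J)\qquad\text{for all }I\in L,\ J\in\Ideals(D),
  \]
  where \(F(J)=\bigcap\{I\in L: J\subseteq I\}\).  Conversely, these two
  conditions imply that \(\pi|_{\check D}\) is open and surjective,
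  provided \(\pt(L)\) is first countable or \(\check D\) is second
  countable.
\end{proposition}

\begin{proof}
  Let \(X\) be \(\Prime(D)\) or \(\check D\).  The inclusion
  \(g^*\colon L\to\Ideals(D)\cong\Open(X)\) defines a surjective locale
  map \(g\) with adjunct \(\pi|_X\), and \(L\) is spatial by
  \eqref{eq:adjunct}.  A map \(g_!\) as in \eqref{eq:adjoint} exists if
  and only if each ideal lies in a least member of \(L\).  This happens
  if and only if \(L\) is closed under intersections, and then
  \(g_!=F\).  So the two conditions say exactly that \(g\) is open.  Now
  apply Theorem~\ref{the:main}.
\end{proof}

The choice \(L=\Ideals(D)\) gives the following form of Dixmier's
theorem (compare \cite{Hofmann, KM}).

\begin{corollary}
  Every prime ideal in \(D\) is primitive if \(\Prime(D)\) is first
  countable or \(\check D\) is second countable.\qed
\end{corollary}

Now let \(\varphi\colon A\to\Mult(B)\) be a \(^*\)-homomorphism.  Ideals
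\(I\in\Ideals(A)\) and \(J\in\Ideals(B)\) are induced and restricted by
\[
  i(I)=\overline{\operatorname{span}}\,B\varphi(I)B,\qquad
  r(J)=\{a\in A: B\varphi(a)B\subseteq J\}.
\]
An approximate unit shows that \(a\in r(J)\) if and only if
\(\varphi(a)B+B\varphi(a)\subseteq J\), which is the definition
in \cite{KM}.  Write \(\Ideals^B(A)=r(\Ideals(B))\) and
\(\Ideals^A(B)=i(\Ideals(A))\) for the sets of \emph{restricted} and
\emph{induced} ideals.

Clearly, \(i(I)\subseteq J\) if and only if \(I\subseteq r(J)\).  As for
any Galois connection, this has the following consequences (see
\cite[Chapter~7]{Davey-Priestley}).  Restricted ideals are closed under
intersections, and \(r\circ i(I)\) is the least one above \(I\).  Induced
ideals are closed under joins, and \(i\circ r(J)\) is the largest one
below \(J\).  And \(i\) and \(r\) give mutually inverse isomorphisms of
complete lattices \(\Ideals^B(A)\cong\Ideals^A(B)\).  Let
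\(\Prime^B(A)\) be the space of prime elements of \(\Ideals^B(A)\),
defined as for locales.

The conditions introduced in \cite{KM} are as follows:
\begin{itemize}[leftmargin=4em]
\item[(JR)] \(\Ideals^B(A)\) is closed under joins in \(\Ideals(A)\);
\item[(FR1)] \(r\circ i(I\cap J)=I\cap r\circ i(J)\) whenever
  \(I\in\Ideals^B(A)\), \(J\in\Ideals(A)\);
\item[(MI\(_{\mathrm f}\))] \(\Ideals^A(B)\) is closed under finite
  intersections;
\item[(MI)] \(\Ideals^A(B)\) is closed under all intersections;
\item[(FR2)] \(F(I\cap J)=I\cap F(J)\) whenever \(I\in\Ideals^A(B)\),
  \(J\in\Ideals(B)\); here \(F(J)\) is the intersection of the induced
  ideals above \(J\).
\end{itemize}
Under (JR), each \(\mathfrak p\in\check A\) contains a largest
restricted ideal \(\pi(\mathfrak p)\).  The \emph{quasi-orbit space}
\(\check A/{\sim}\) is the quotient of \(\check A\) in which
\(\mathfrak p\sim\mathfrak q\) means
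\(\pi(\mathfrak p)=\pi(\mathfrak q)\).  The next two theorems are the
main results of \cite[Section~4]{KM}.

\begin{theorem}
  \label{the:space}
  Assume \textup{(JR)}.  Then \textup{(FR1)} is necessary for the
  continuous map \(\pi\colon\check A\to\Prime^B(A)\) to be open and
  surjective.  It is also sufficient if \(\Prime^B(A)\) is first
  countable or \(\check A\) is second countable, and then \(\pi\)
  descends to a homeomorphism
  \(\tilde\pi\colon\check A/{\sim}\to\Prime^B(A)\).
\end{theorem}

\begin{proof}
  Take \(D=A\) and \(L=\Ideals^B(A)\) in Proposition~\ref{pro:ideals}.
  Here \(L\) is closed under intersections and \(F=r\circ i\).  The last
  claim holds because continuous open surjections are quotient maps.
\end{proof}

\begin{theorem}
  \label{the:map}
  If \(r\) restricts to a continuous open surjection from \(\Prime(B)\)
  or from \(\check B\) onto \(\Prime^B(A)\), then \textup{(MI)} and
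  \textup{(FR2)} hold.  Conversely, assume \textup{(MI)} and
  \textup{(FR2)}, and let \(\Prime^B(A)\) be first countable or
  \(\check B\) second countable.  Then \(r\) restricts to a continuous
  open surjection \(\check B\to\Prime^B(A)\).
\end{theorem}

\begin{proof}
  Let \(L=\Ideals^A(B)\).  The isomorphism \(i\colon\Ideals^B(A)\to L\)
  turns \(r\) into \(i\circ r\), which sends an ideal to the largest
  member of \(L\) inside it.  So both claims follow from
  Proposition~\ref{pro:ideals} once we know (MI\(_{\mathrm f}\)).  In the
  second claim, this is assumed.  In the first,
  \(i\circ r(\mathfrak p)\) is prime in \(L\) for each
  \(\mathfrak p\in\check B\).  Let \(K\) be the meet in \(L\) of a finite,
  possibly empty, family \((I_k)\).  If \(\mathfrak p\in\check B\)
  contains \(K\), then so does \(i\circ r(\mathfrak p)\).  By primeness,
  \(I_k\subseteq i\circ r(\mathfrak p)\subseteq\mathfrak p\) for
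  some \(k\).  Intersecting over all such \(\mathfrak p\) gives
  \(\bigcap_k I_k\subseteq K\).  Hence \(\bigcap_k I_k=K\) is induced.
\end{proof}

\begin{corollary}
  Assume \textup{(JR)}, \textup{(FR1)} and
  \textup{(MI\(_{\mathrm f}\))}, and let \(\Prime^B(A)\) be first
  countable.  Then the quasi-orbit map
  \(\varrho=\tilde\pi^{-1}\circ r\colon\check B\to\check A/{\sim}\) is
  defined and continuous.  It is an open surjection exactly when
  \textup{(MI)} and \textup{(FR2)} hold.
\end{corollary}

\begin{proof}
  Proposition~\ref{pro:ideals} for \(L=\Ideals^A(B)\) shows that \(r\)
  maps \(\check B\) continuously to \(\Prime^B(A)\).  Now combine
  Theorems \ref{the:space} and~\ref{the:map}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baibulov}
I.~V. Baibulov, \emph{On the principle of localization on quasi-orbits
  in crossed products} (2026), arXiv:2611.24617.

\bibitem{Banaschewski-Pultr}
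B. Banaschewski and A. Pultr, \emph{Variants of openness}, Appl.
Categ. Structures \textbf{2} (1994), 331--350.

\bibitem{Chen:groupoids}
R. Chen, \emph{Representing Polish groupoids via metric structures}
(2019), arXiv:1908.03268.

\bibitem{Chen:realization}
R. Chen, \emph{Structural, point-free, non-Hausdorff topological
  realization of Borel groupoid actions} (2022), arXiv:2209.06319.

\bibitem{Davey-Priestley}
B.~A. Davey and H.~A. Priestley, \emph{Introduction to lattices and
  order}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Dixmier:paper}
J. Dixmier, \emph{Sur les \(\Cst\)-alg\`ebres}, Bull. Soc. Math. France
\textbf{88} (1960), 95--112.

\bibitem{Dixmier:book}
J. Dixmier, \emph{\(\Cst\)-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Green}
P. Green, \emph{The local structure of twisted covariance algebras},
Acta Math. \textbf{140} (1978), 191--250.

\bibitem{Hofmann}
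K.~H. Hofmann, \emph{A note on Baire spaces and continuous lattices},
Bull. Austral. Math. Soc. \textbf{21} (1980), 265--279.

\bibitem{Johnstone}
P.~T. Johnstone, \emph{Stone spaces}, Cambridge University Press, 1982.

\bibitem{Joyal-Tierney}
A. Joyal and M. Tierney, \emph{An extension of the Galois theory of
  Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.

\bibitem{KM}
B.~K. Kwa\'sniewski and R. Meyer, \emph{Stone duality and quasi-orbit
  spaces for generalised \(\Cst\)-inclusions}, Proc. Lond. Math. Soc.
(3) \textbf{121} (2020), 788--827, arXiv:1804.09387.

\bibitem{Pedersen}
G.~K. Pedersen, \emph{\(\Cst\)-algebras and their automorphism groups},
Academic Press, London, 1979.

\end{thebibliography}
\end{document}
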